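# A short proof that maps of bounded outer dilatation pull back cotangent modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ikonen, Lučić and Pasqualetto proved that a continuous map of bounded outer dilatation between arbitrary metric measure spaces induces a pullback between Gigli's cotangent modules. In particular, quasiconformal homeomorphisms induce isomorphisms. We give a short proof with the same hypotheses, conclusions and constants. The key point is that an almost extremal density for a curve family satisfies a local energy bound on every Borel set, by subadditivity of modulus. One weak limit then gives the minimal upper gradient of the map together with its sharp distortion inequality. We use neither Williams' energy formula nor the restriction and gluing theory of minimal upper gradients.

## 1. The theorem

Fix $1<p<\infty$. A *metric measure space* is a complete separable metric space $X$ with a Borel measure $m_X$ that is finite on bounded sets.

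**Modulus.** A curve is a continuous map $\gamma\colon[a,b]\to X$. If $\gamma$ is rectifiable, $s_\gamma$ denotes its arc length measure on $[a,b]$, and $\int_\gamma g=\int g\circ\gamma\,ds_\gamma$. A Borel function $g\colon X\to[0,\infty]$ is *admissible* for a curve family $\Gamma$ if $\int_\gamma g\ge1$ for all rectifiable $\gamma\in\Gamma$. The modulus $\operatorname{Mod}\Gamma$ is the infimum of $\int g^p\,dm_X$ over admissible $g$. "Almost every curve" means every rectifiable curve outside a family of modulus zero. We use three elementary facts (see [F] or [HKST2, §5.2]).

* **(M1)** Modulus is monotone and countably subadditive.
* **(M2)** If $G\ge0$ is Borel and locally $p$-integrable, then $\int_\gamma G<\infty$ for almost every $\gamma$.
* **(M3)** A property of almost every curve holds for all subcurves of almost every curve.

**Upper gradients.** A Borel function $g\ge0$ is a *weak upper gradient* of a map $u$ from $X$ to a metric space if
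$$\operatorname{dist}\big(u(\gamma(a)),u(\gamma(b))\big)\le\int_\gamma g\qquad\text{for almost every }\gamma.$$
The a.e. smallest weak upper gradient in $L^p_{\rm loc}$ is called *minimal* and is written $|Du|$.

Let $D^{1,p}(X)$ be the space of Borel functions $X\to\mathbb R$ with a weak upper gradient in $L^p(X)$. Let $S^{1,p}(X)$ be the space of their a.e. equivalence classes. Allowing measurable functions gives the same space $S^{1,p}(X)$; see the Appendix.

**The cotangent module.** We need only the defining properties of $L^p(T^*X)$ [G, GP]. It is a Banach space and an $L^\infty(X)$-module. It has a pointwise norm, with nonnegative values in $L^p(X)$, such that
$$|h\omega|=|h|\,|\omega|,\qquad|\omega+\omega'|\le|\omega|+|\omega'|,\qquad\|\omega\|^p=\int|\omega|^p\,dm_X.$$
There is a linear map $\mathrm d\colon S^{1,p}(X)\to L^p(T^*X)$ with $|\mathrm df|=|Df|$, and the elements $h\,\mathrm df$ span a dense subspace.

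**Theorem 1** ([ILP, Theorem 3.4]). *Let $X,Y$ be metric measure spaces and $K>0$. Let $\varphi\colon X\to Y$ be continuous and suppose that*
$$\operatorname{Mod}\Gamma\le K\operatorname{Mod}\varphi\Gamma\quad\text{for every curve family }\Gamma\text{ in }X.\tag{1}$$
*Then $\varphi$ has a minimal weak upper gradient $|D\varphi|\in L^p_{\rm loc}(X)$, and $f\circ\varphi\in D^{1,p}(X)$ for all $f\in D^{1,p}(Y)$. There is a unique continuous linear map $\varphi^*\colon L^p(T^*Y)\to L^p(T^*X)$ such that*
$$\varphi^*(h\,\mathrm df)=(h\circ\varphi)\,\mathrm d(f\circ\varphi)\tag{2}$$
*for all $f\in D^{1,p}(Y)$ and all bounded Borel $h\colon Y\to\mathbb R$. For every $\omega\in L^p(T^*Y)$,*
$$|\varphi^*\omega|\le|D\varphi|\,\big(|\omega|\circ\varphi\big)\quad m_X\text{-a.e.},\qquad\|\varphi^*\omega\|\le K^{1/p}\|\omega\|.\tag{3}$$
*The right-hand sides of (2) and (3) do not depend on the representatives of $h$, $f$ and $|\omega|$.*

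**Corollary 2** ([ILP, Lemma 3.6 and Corollary 3.7]). *For composable maps as in Theorem 1, $(\psi\circ\varphi)^*=\varphi^*\psi^*$. If $\varphi$ is a homeomorphism and both $\varphi$ and $\varphi^{-1}$ satisfy (1), then $\varphi^*$ is an isomorphism with inverse $(\varphi^{-1})^*$, and*
$$K^{-1/p}\|\omega\|\le\|\varphi^*\omega\|\le K^{1/p}\|\omega\|.$$

## 2. Earlier work and what is new

Pullbacks were constructed by Heinonen, Koskela, Shanmugalingam and Tyson [HKST1, Theorem 10.8] for quasiconformal maps between Ahlfors regular spaces with a Poincaré inequality, and by Gigli [G] for maps of bounded deformation.

In general spaces the difficulty is to deduce from (1) that $\varphi$ is Sobolev and satisfies
$$\int_{\varphi^{-1}E}|D\varphi|^p\,dm_X\le K\,m_Y(E)\quad\text{for every Borel }E\subset Y.\tag{4}$$
Williams [W] proved this for homeomorphisms. His theorem was extended to branched coverings by Guo and Williams [GW], to continuous maps of metric surfaces by Ntalampekos and Romney [NR], and to the present setting in [ILP].

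The only proof of Theorem 1 that I know of is the one in [ILP]. It has four stages.

1. It imports Williams' energy formula [W, Theorem 3.10]. This expresses $\int|Du|^p$ as a limit of rescaled moduli, for possibly discontinuous metric-valued maps $u$ ([ILP, Proposition 2.13]).
2. It develops restriction, gluing, existence and locality results for minimal weak upper gradients on open subsets ([ILP, 2.6–2.10]).
3. It applies the energy formula on open subsets of $Y$ and on their preimages. It then combines these estimates, using stage 2, into a weighted inequality for compositions $u\circ\varphi$. This gives (4) ([ILP, Proposition 2.17]).
4. It proves independence of representatives and a chain rule, and extends by density ([ILP, 3.1–3.4]).

Williams' own proof of (4) also takes a separate limit on each open set and reconciles the results by locality.

**The new step is to localise before taking the limit.** We choose one almost extremal density at each scale. By Lemma 3 below, it satisfies all the required local bounds at once. There is then a single limit and nothing to glue. This replaces stages 1–3 by Proposition 5, whose proof also shows that the limit is the minimal weak upper gradient.

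We also shorten stage 4. Inequality (4) says that a weighted composition operator $T$ is bounded on $L^p$. The single inequality $|\varphi^*\omega|\le T|\omega|$ then gives independence of representatives, well-definedness, continuity and (3).

Several ideas are borrowed, and are proved again below.

* Testing (1) on curves with small image and passing to a limit in the manner of Mazur and Fuglede is Williams' idea.
* Similar limits are taken in [BKR] and [N], for explicit densities built from coverings under metric hypotheses.
* Lemma 4 and the chain rule are standard, and extension from simple forms follows [G] and [ILP].

Lemma 3 is an ordinary comparison argument, of a kind familiar for combinatorial modulus. I claim novelty for its use here and not for the lemma in isolation.

Beyond Section 1 and basic measure theory, the proof uses only weak compactness in $L^p$ and Mazur's lemma.

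## 3. Two lemmas

**Lemma 3.** *Let $g$ be admissible for $\Gamma$, with $\int g^p\,dm_X\le\operatorname{Mod}\Gamma+1<\infty$. For a Borel set $A\subset X$, let $\Gamma_A$ be the family of curves in $\Gamma$ that meet $A$. Then*
$$\int_Ag^p\,dm_X\le\operatorname{Mod}\Gamma_A+1.$$

*Proof.* The function $g\mathbf 1_{X\setminus A}$ is admissible for $\Gamma\setminus\Gamma_A$. By (M1),
$$\int_Xg^p\,dm_X\le\operatorname{Mod}\Gamma+1\le\operatorname{Mod}\Gamma_A+\int_{X\setminus A}g^p\,dm_X+1.$$
Subtract the last integral, which is finite. ∎

**Lemma 4.** *Let $u\in L^p_{\rm loc}(X)$ be a weak upper gradient of a continuous map $\varphi\colon X\to Y$. For almost every $\gamma$, the curve $\varphi\circ\gamma$ is rectifiable and $s_{\varphi\circ\gamma}\le(u\circ\gamma)\,s_\gamma$ as measures.*

*Proof.* By (M2) and (M3), for almost every $\gamma$ we have $\int_\gamma u<\infty$, and the upper gradient inequality holds on every subcurve. Summing over partitions gives
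$$\operatorname{length}(\varphi\circ\gamma|_J)\le\int_Ju\circ\gamma\,ds_\gamma<\infty$$
for every closed subinterval $J$. An inequality between two finite nonatomic measures on intervals extends to Borel sets. ∎

## 4. The gradient of $\varphi$

**Proposition 5.** *A continuous map $\varphi$ satisfying (1) has a minimal weak upper gradient in $L^p_{\rm loc}(X)$, and (4) holds.*

*Proof.* Fix $y_0\in Y$. Let $B_k$ be the closed ball of radius $k$ about $y_0$, and put $X_k=\varphi^{-1}B_k$. By continuity, each curve in $X$ lies in some $X_k$, and so does a neighbourhood of each point. Below, $F$ is any nonempty closed bounded subset of $Y$, and $F_n=\{y:\operatorname{dist}(y,F)\le1/n\}$.

**Step 1: one density at each scale.** Define
$$\Gamma_n=\{\text{curves }\gamma\text{ in }X_n:\ \operatorname{diam}(\varphi\circ\gamma)=1/n\},\qquad\Gamma_n(F)=\{\gamma\in\Gamma_n:\gamma\text{ meets }\varphi^{-1}F\}.$$
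Each curve in $\varphi\Gamma_n(F)$ lies in $F_n$ and has length at least $1/n$. So $n\mathbf 1_{F_n}$ is admissible for that family, and (1) gives
$$n^{-p}\operatorname{Mod}\Gamma_n(F)\le K\,m_Y(F_n).\tag{5}$$
In particular, $\Gamma_n=\Gamma_n(B_n)$ has finite modulus. Choose $g_n$ such that $ng_n$ is admissible for $\Gamma_n$ and $\int(ng_n)^p\,dm_X\le\operatorname{Mod}\Gamma_n+1$. Lemma 3 gives, for all $F$ simultaneously,
$$\int_{\varphi^{-1}F}g_n^p\,dm_X\le n^{-p}\operatorname{Mod}\Gamma_n(F)+n^{-p}.\tag{6}$$

**Step 2: the limit.** By (5) and (6), the sequence $(g_n)$ is bounded in each $L^p(X_k)$. A diagonal subsequence therefore converges weakly in every $L^p(X_k)$ to a Borel function $\rho\colon X\to[0,\infty)$, and $\rho\in L^p_{\rm loc}(X)$. The sets $F_n$ have finite measure and decrease to $F$. By weak lower semicontinuity of the norm,
$$\int_{\varphi^{-1}F}\rho^p\,dm_X\le\limsup_{n\to\infty}n^{-p}\operatorname{Mod}\Gamma_n(F)\le K\,m_Y(F).\tag{7}$$
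The Borel measure $E\mapsto\int_{\varphi^{-1}E}\rho^p\,dm_X$ is finite on bounded sets, so it is inner regular with respect to closed bounded sets. Hence (4) holds with $\rho$ in place of $|D\varphi|$.

**Step 3: $\rho$ is a weak upper gradient.** Let $\gamma\colon[a,b]\to X_n$ be rectifiable, and write $\delta(\gamma)=\operatorname{dist}(\varphi(\gamma(a)),\varphi(\gamma(b)))$. Starting at $a$, cut off consecutive subcurves whose images under $\varphi$ have diameter exactly $1/n$. By uniform continuity of $\varphi\circ\gamma$, this stops after some number $N\ge0$ of pieces, and the image of the remainder has diameter less than $1/n$. Each of the $N$ pieces belongs to $\Gamma_n$, so
$$\delta(\gamma)\le\frac{N+1}n\le\int_\gamma g_n+\frac1n.\tag{8}$$

By Mazur's lemma, for each $k$ there is a convex combination $w_k$ of the functions $g_n$, $n\ge k$, with $\|w_k-\rho\|_{L^p(X_k)}\le2^{-k}$. Put $e_k=\mathbf 1_{X_k}|w_k-\rho|$. Averaging (8) gives, for every rectifiable $\gamma$ in $X_k$,
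$$\delta(\gamma)\le\int_\gamma w_k+\frac1k\le\int_\gamma\rho+\int_\gamma e_k+\frac1k.$$
Since $\sum_ke_k\in L^p(X)$, (M2) shows that $\int_\gamma e_k\to0$ for almost every $\gamma$. Thus $\delta(\gamma)\le\int_\gamma\rho$ for almost every $\gamma$.

**Step 4: $\rho$ is minimal.** Let $u\in L^p_{\rm loc}(X)$ be another weak upper gradient of $\varphi$, and put $v=\min(u,\rho)$. Lemma 4, applied to both $u$ and $\rho$, gives $\operatorname{length}(\varphi\circ\gamma)\le\int_\gamma v$ for almost every $\gamma$. So $nv\mathbf 1_{\varphi^{-1}F_n}$ is admissible for $\Gamma_n(F)$ after removing a family of modulus zero. The first inequality in (7) and dominated convergence give
$$\int_{\varphi^{-1}F}\rho^p\,dm_X\le\lim_{n\to\infty}\int_{\varphi^{-1}F_n}v^p\,dm_X=\int_{\varphi^{-1}F}v^p\,dm_X<\infty.$$
Since $v\le\rho$, taking $F=B_k$ for all $k$ shows that $\rho=v\le u$ almost everywhere. ∎

A reader who takes the existence of minimal weak upper gradients for granted can omit Step 4, because $|D\varphi|\le\rho$ already gives (4).

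## 5. The pullback

*Proof of Theorem 1.* Let $\rho=|D\varphi|$ be the function from Proposition 5. For a Borel function $g$ on $Y$, set
$$Tg=\rho\cdot(g\circ\varphi),$$
with $0\cdot\infty=0$. By (4), $\int|Tg|^p\,dm_X\le K\int|g|^p\,dm_Y$. So $T$ respects a.e. equality and defines a linear map $L^p(Y)\to L^p(X)$ of norm at most $K^{1/p}$.

**Chain rule.** Let $f\in D^{1,p}(Y)$, and let $g$ be a minimal weak upper gradient of $f$. The rectifiable curves on which the upper gradient inequality for $(f,g)$ fails form a family of modulus zero. By (1), the curves $\gamma$ for which $\varphi\circ\gamma$ is in that family also have modulus zero. Together with Lemma 4, this gives
$$|f(\varphi(\gamma(b)))-f(\varphi(\gamma(a)))|\le\int_{\varphi\circ\gamma}g\le\int_\gamma Tg$$
for almost every $\gamma$. Hence $f\circ\varphi\in D^{1,p}(X)$ and
$$|\mathrm d(f\circ\varphi)|\le T|\mathrm df|.\tag{9}$$

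**Simple forms.** Take finitely many $f_i\in D^{1,p}(Y)$ and simple Borel functions $h_i$ on $Y$. Put
$$\omega=\sum_ih_i\,\mathrm df_i,\qquad\omega'=\sum_i(h_i\circ\varphi)\,\mathrm d(f_i\circ\varphi).$$
Partition $Y$ into finitely many Borel sets on each of which all the $h_i$ are constant. Let $E$ be one of these sets, let $c_i$ be the value of $h_i$ on $E$, and put $f=\sum_ic_if_i$. By linearity of $\mathrm d$ and (9),
$$\mathbf 1_{\varphi^{-1}E}|\omega'|=\mathbf 1_{\varphi^{-1}E}|\mathrm d(f\circ\varphi)|\le T(\mathbf 1_E|\mathrm df|)=T(\mathbf 1_E|\omega|).$$
Summing over $E$, we get
$$|\omega'|\le T|\omega|,\qquad\text{and hence}\qquad\|\omega'\|\le K^{1/p}\|\omega\|.\tag{10}$$

**Extension.** Applied to the difference of two expressions for the same $\omega$, (10) shows that $\omega'$ depends only on $\omega$. So $\omega\mapsto\omega'$ is a bounded linear map on the space of simple forms. This space is dense in $L^p(T^*Y)$. Let $\varphi^*$ be the continuous extension.

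Both $|\varphi^*\omega|$ and $T|\omega|$ are continuous functions of $\omega$ with values in $L^p(X)$. So (10) passes to the limit, which proves (3).

Formula (2) holds for simple $h$ by construction. It follows for every bounded Borel $h$ by approximating $h$ uniformly on $Y$ by simple functions. The left side of (2) depends only on the classes of $h$ and $f$, so the same is true of the right side. Finally, (2) determines $\varphi^*$ on a dense subspace, which proves uniqueness. ∎

*Proof of Corollary 2.* The map $\psi\circ\varphi$ satisfies (1) with the product of the two constants. Applying (2) twice gives
$$\varphi^*\psi^*(h\,\mathrm df)=(h\circ\psi\circ\varphi)\,\mathrm d(f\circ\psi\circ\varphi).$$
By uniqueness, $\varphi^*\psi^*=(\psi\circ\varphi)^*$. The pullback of an identity map is the identity. So in the quasiconformal case $\varphi^*$ and $(\varphi^{-1})^*$ are mutually inverse, and (3) for these two maps gives the two bounds. ∎

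## Appendix: the convention on representatives

In [ILP], Dirichlet functions are only required to be measurable. This appendix checks that our use of Borel functions loses nothing. It is not used in Sections 3–5.

Some choice of representative is needed in any treatment, because $f\circ\varphi$ need not be $m_X$-measurable when $f$ is only $m_Y$-measurable. This already happens for the identity map of a Cantor set carrying two mutually singular nonatomic probability measures.

For Newtonian functions, Borel representatives are known to exist, for instance by the quasicontinuity theorem of [EP]. Here is a direct argument in the form we need. It uses Lusin's separation theorem: two disjoint analytic subsets of a Polish space are separated by a Borel set [K, Theorem 14.7].

**Claim.** *If $f\colon Y\to\mathbb R$ is measurable and has a weak upper gradient $g\in L^p(Y)$, then $f$ agrees a.e. with a Borel function that also has $g$ as a weak upper gradient.*

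*Proof.* Choose a Borel function $f_0$ equal to $f$ outside a Borel null set $N$. Choose functions $a_j$ with $\|a_j\|_p\le2^{-j}$ that are admissible for the exceptional family of $(f,g)$. Then $G=g+\sum_ja_j+\infty\cdot\mathbf 1_N$ is $p$-integrable, and $(f,G)$ satisfies the upper gradient inequality on every rectifiable curve.

Let $\mathcal C\subset C([0,1],Y)$ be the Borel set of Lipschitz curves with $\int_0^1G(\gamma(t))\,dt<\infty$. For $\gamma\in\mathcal C$, the function $f\circ\gamma$ is continuous and equals $f_0\circ\gamma$ a.e. Therefore
$$f(\gamma(0))=\lim_{k\to\infty}k\int_0^{1/k}f_0(\gamma(t))\,dt$$
is a Borel function of $\gamma\in\mathcal C$.

Put $A=\{\gamma(0):\gamma\in\mathcal C\}$. For rational $q$, the sets $A\cap\{f<q\}$ and $A\cap\{f\ge q\}$ are analytic and disjoint. Choose a Borel set $H_q$ that contains the first and misses the second. Define $\tilde f(y)=\inf\{q:y\in H_q\}$, with infinite values replaced by $0$. Then $\tilde f$ is Borel and equals $f$ on $A$.

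Constant curves show that $A\supset\{G<\infty\}$, so $\tilde f=f$ a.e. The set $A$ also contains every point of every nonconstant rectifiable curve with $\int_\gamma G<\infty$. To see this, take a nonconstant subcurve starting at that point, reversed if necessary, and parametrise it with constant speed. By (M2), $\tilde f=f$ along almost every nonconstant curve, so $g$ is a weak upper gradient of $\tilde f$. ∎

If $f\circ\varphi$ happens to be measurable, it has the same differential as $\tilde f\circ\varphi$. Indeed, the proof of (9) applies unchanged to $f-\tilde f$, whose differential is zero.

## References

Statement numbers in [ILP] refer to the arXiv version of December 2021.

[BKR] Z. Balogh, P. Koskela, S. Rogovin, *Absolute continuity of quasiconformal mappings on curves*, Geom. Funct. Anal. 17 (2007), 645–664.

[EP] S. Eriksson-Bique, P. Poggi-Corradini, *Density of continuous functions in Sobolev spaces with applications to capacity*, arXiv:2303.00649.

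[F] B. Fuglede, *Extremal length and functional completion*, Acta Math. 98 (1957), 171–219.

[G] N. Gigli, *Nonsmooth differential geometry: an approach tailored for spaces with Ricci curvature bounded from below*, Mem. Amer. Math. Soc. 251 (2018), no. 1196.

[GP] N. Gigli, E. Pasqualetto, *Differential structure associated to axiomatic Sobolev spaces*, Expo. Math. 38 (2020), 480–495.

[GW] C.-Y. Guo, M. Williams, *Geometric function theory: the art of pullback factorization*, arXiv:1611.02478.

[HKST1] J. Heinonen, P. Koskela, N. Shanmugalingam, J. Tyson, *Sobolev classes of Banach space-valued functions and quasiconformal mappings*, J. Anal. Math. 85 (2001), 87–139.

[HKST2] J. Heinonen, P. Koskela, N. Shanmugalingam, J. Tyson, *Sobolev Spaces on Metric Measure Spaces*, Cambridge University Press, 2015.

[ILP] T. Ikonen, D. Lučić, E. Pasqualetto, *Pullback of a quasiconformal map between arbitrary metric measure spaces*, Illinois J. Math. 68 (2024), 137–165; arXiv:2112.07795.

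[K] A. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[N] D. Ntalampekos, *Metric definition of quasiconformality and exceptional sets*, arXiv:2111.02918.

[NR] D. Ntalampekos, M. Romney, *Polyhedral approximation of metric surfaces and applications to uniformization*, Duke Math. J. 172 (2023), 1673–1734; arXiv:2107.07422.

[W] M. Williams, *Geometric and analytic quasiconformality in metric measure spaces*, Proc. Amer. Math. Soc. 140 (2012), 1251–1266; arXiv:1008.3588.
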